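\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\calR}{\mathcal R}
\newcommand{\passover}[1]{%
  \begin{tikzpicture}[baseline=-3pt,scale=0.5,xscale=#1]
    \draw[->] (0,-1)--(0,1);
    \draw[white,line width=6pt] (-1,-0.6)--(1,0.6);
    \draw[very thick,->] (-1,-0.6)--(1,0.6);
  \end{tikzpicture}}
\newcommand{\passunder}[1]{%
  \begin{tikzpicture}[baseline=-3pt,scale=0.5,xscale=#1]
    \draw[very thick,->] (-1,-0.6)--(1,0.6);
    \draw[white,line width=6pt] (0,-1)--(0,1);
    \draw[->] (0,-1)--(0,1);
  \end{tikzpicture}}

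\begin{document}

\title{Quantum Invariants of Braids and Two Triangular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bar-Natan's theorem that the quantum $gl(N)$
invariants separate pure braids. It works for each fixed $N\geq 2$ and uses
nothing about the invariants except their definition. We reduce to braids in
which one strand moves, and then specialize the $R$-matrix so that the
overpasses and underpasses of that strand become two triangular $2\times2$
matrices which generate a free group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The result}
Color the strands of an $n$-strand pure braid $\beta$ by finite dimensional
representations $R_1,\ldots,R_n$ of $gl(N)$. The construction of Reshetikhin
and Turaev~\cite{RT} then produces an invariant
\[ J_{R_1,\ldots,R_n}(\beta)\in\End(R_1\otimes\cdots\otimes R_n)[[\hbar]]. \]
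Our purpose is to give an elementary proof of the following.

\begin{theorem}\label{main}
Fix $N\geq2$. If $\beta$ and $\beta'$ are different $n$-strand pure braids,
then $J_{R_1,\ldots,R_n}(\beta)\neq J_{R_1,\ldots,R_n}(\beta')$ for some
representations $R_1,\ldots,R_n$ of $gl(N)$. These may be taken to be
symmetric powers of the defining representation.
\end{theorem}

This contains theorem~1 of Bar-Natan~\cite{BN}, whose proof lets $N$ grow
with the braids. That $N=2$ suffices is also known, by deeper methods; see
remark~\ref{earlier}. Braids that are not pure are treated in
section~\ref{nonpure}.

\subsection{The invariants}\label{invariants}
We recall the definition of $J$, in the conventions of~\cite{CP}. Put
$q=e^\hbar$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. Quantum $gl(N)$ has generators
$H_1,\ldots,H_N$, corresponding to the diagonal matrix units, and $E_j,F_j$,
corresponding to the simple roots $\alpha_j$ ($1\leq j<N$).

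\begin{fact}\label{Rmatrix}
(Drinfel'd~\cite{Dr}, see also~\cite[section~8.3]{CP}) The universal
$R$-matrix has the form
\[ \calR=q^{\sum_jH_j\otimes H_j}
   \Bigl(1+(q-q^{-1})\sum_jE_j\otimes F_j+\cdots\Bigr), \]
where each omitted term is a multiple of some $X\otimes Y$, with $X$ a
monomial of degree at least two in the $E_j$, and $Y$ a monomial of the
opposite weight in the $F_j$.
\end{fact}

Draw $\beta$ running upwards, and attach the $i$th tensor factor to the $i$th
strand. To a crossing of sign $\pm$ at which strand $i$ passes over strand $j$
assign $\calR_{ij}^{\pm1}$, that is, $\calR^{\pm1}$ with its first leg acting
on $R_i$ and its second on $R_j$. Then $J_{R_1,\ldots,R_n}(\beta)$ is the
composite of these operators, applied from the bottom up. It does not depend
on the diagram~\cite{RT}, and so $J_{R_1,\ldots,R_n}$ is a representation of
the pure braid group.

\begin{fact}\label{Sym}
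(See e.g.~\cite{Ha}) The quantized $d$th symmetric power $S^d$ of the defining
representation has as a basis the monomials
$x^\mu=x_1^{\mu_1}\cdots x_N^{\mu_N}$ of degree $d$, and
\[ H_jx^\mu=\mu_jx^\mu,\qquad
   E_jx^\mu=[\mu_{j+1}]\,\frac{x_j}{x_{j+1}}\,x^\mu,\qquad
   F_jx^\mu=[\mu_j]\,\frac{x_{j+1}}{x_j}\,x^\mu. \]
\end{fact}

In particular $S^1$ is the defining representation and $S^0$ is the trivial
one. Nothing beyond this subsection will be quoted in the proof of
theorem~\ref{main}.

\subsection{Sketch of the proof}
Coloring a strand by $S^0$ deletes it, and this reduces the theorem to braids
in which only the last strand moves (section~\ref{enough}). The overpasses and
underpasses of that strand spell a reduced word in two letters $a$ and $b$.
Color the moving strand by $S^1$ and the others by $S^{2\ell}$. On a suitable
subspace, the entries of the $R$-matrix depend on $\ell$ only through
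$s=q^\ell$. Regard $s$ as an independent variable and set $q=1$. The overpasses
and underpasses then become
\begin{equation}\label{ab}
  a=\begin{pmatrix}1&z\\0&1\end{pmatrix}\quad\text{and}\quad
  b=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad\text{where }z=s-s^{-1}.
\end{equation}
A nonempty reduced word in these matrices is never a scalar, as one sees from
its leading term in $z$.

\begin{remark}\label{earlier}
The proof in~\cite{BN} passes through Vassiliev invariants. It invokes the
theorem that they separate pure braids, the integrability of weight systems
and the identification of the weight system of $J$, and then shows by a
triangularity argument that the $gl(N)$ weight systems span all weight systems.
That spanning statement is of independent interest. We neither use it nor
reprove it.

The closest later result is due to Freedman, Walker and
Wang~\cite[theorem~5.1]{FWW}: every nontrivial braid has a cabling that is
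detected by the Jones representation. This is essentially the case $N=2$ of
theorem~\ref{main}. Their proof uses bases of the $SU(2)$ TQFT spaces at roots
of unity, curve operators, and the determination of the mapping classes that
fix all essential curves. The case $N=2$ also follows from the faithfulness of
the Lawrence--Krammer representation (Bigelow~\cite{Big},
Krammer~\cite{Kr}) together with its realization by quantum $sl(2)$ (Jackson
and Kerler~\cite{JK}). None of this machinery is needed below.
\end{remark}

\begin{remark}
Our ingredients have well known ancestors. The reduction to one moving strand
is the first step of Artin's combing~\cite{Ar}. That the matrices~\eqref{ab}
generate a free group goes back to Sanov~\cite{Sa}, and the leading term
argument is in the manner of Magnus~\cite{Ma}. Quantum groups with rescaled
generators become commutative at $q=1$ (see~\cite{Dr,DKP}), and triangular
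holonomies along paths over and under a strand are basic to the work of
Kashaev and Reshetikhin~\cite{KR}. The color is treated as a variable
in~\cite{JK}, among other places. Asymptotic faithfulness for mapping class
groups was deduced from a classical limit by Andersen~\cite{An} and by March\'e
and Narimannejad~\cite{MN}, and Koberda and Santharoubane~\cite{KS} studied
quantum representations on point-pushing subgroups. What we add is the
observation that for one moving strand colored by $S^1$, the classical limit
can be read off crossing by crossing, and already proves the theorem.
\end{remark}

\section{Quantum $gl(N)$ detects a single moving strand}

\subsection{Slaloms and their words}

\begin{definition}
A \emph{slalom diagram} is a diagram of an $n$-strand pure braid in which the
first $n-1$ strands are vertical lines. A \emph{slalom} is a pure braid that
has such a diagram. The \emph{word} $w$ of the diagram is obtained by following
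the last strand (drawn thick) upwards and recording its crossings, from right
to left, by the rule
\[ \passover{1}\ \mapsto a,\qquad \passover{-1}\ \mapsto a^{-1},\qquad
   \passunder{-1}\ \mapsto b,\qquad \passunder{1}\ \mapsto b^{-1}. \]
Thus the letter is $a$ for an overpass and $b$ for an underpass, and the
exponent is the sign of the crossing. We write $w(a,b)$ for the value of $w$
on the matrices~\eqref{ab}.
\end{definition}

\begin{proposition}\label{word}
Every nontrivial slalom has a slalom diagram for which $w(a,b)$ is not a
scalar matrix.
\end{proposition}

\begin{proof}
Take a slalom diagram with as few crossings as possible. Its word $w$ is not
empty, since the braid is nontrivial. If two adjacent letters of $w$ were
inverse to each other, the last strand would cross some vertical strand and
immediately cross it back, both times over or both times under, and these two
crossings could be removed. So $w$ is reduced. That is, it is a product of
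$r\geq1$ powers, alternately of $a$ and of $b$, with nonzero exponents
$m_1,\ldots,m_r$.

Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$F=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Then $a^m=1+mzE$
and $b^m=1+mzF$ for all $m\in\mathbb Z$. Hence the coefficient of $s^r$ in
$w(a,b)$ is $m_1\cdots m_r$ times an alternating product of $E$'s and $F$'s.
Since $EFE=E$ and $FEF=F$, this product is one of $E$, $F$, $EF$, $FE$, and none
of these is a scalar.
\end{proof}

\subsection{The $R$-matrix on symmetric powers}
Let $W_d\subset S^d$ be the span of the monomials in $x_1$ and $x_2$ alone,
and write $E=E_1$, $F=F_1$ and $H=H_1-H_2$. On $V=W_1$, with its basis
$x_1,x_2$, the operators $E$ and $F$ are the two matrices just used.

By fact~\ref{Sym}, $W_d$ is preserved by $E,F,H_1,H_2$ and is killed by all the
other $E_j$ and $H_j$. So on $W_d\otimes W_{d'}$, the only terms in the
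parentheses of fact~\ref{Rmatrix} that survive are multiples of
$E^r\otimes F^r$, and $\sum_jH_j\otimes H_j$ acts as $(dd'+H\otimes H)/2$. As
$E^2=F^2=0$ on $V$, the $R$-matrix acts on both $W_{2\ell}\otimes V$ and
$V\otimes W_{2\ell}$ by the invertible operator
\begin{equation}\label{R}
  \calR=q^\ell\,q^{H\otimes H/2}\bigl(1+(q-q^{-1})E\otimes F\bigr).
\end{equation}

Give $W_{2\ell}$ the basis $v_k=x_1^{\ell+k}x_2^{\ell-k}$, where $|k|\leq\ell$,
and put $s=q^\ell$. Then $Hv_k=2kv_k$, and the operators $e=(q-q^{-1})E$ and
$f=(q-q^{-1})F$ act by
\begin{equation}\label{ef}
  ev_k=(sq^{-k}-s^{-1}q^{k})\,v_{k+1},\qquad
  fv_k=(sq^{k}-s^{-1}q^{-k})\,v_{k-1}.
\end{equation}
By~\eqref{R}, on $W_{2\ell}^{\otimes(n-1)}\otimes V$ we have
$\calR_{ni}=q^\ell A_i$ and $\calR_{in}=q^\ell B_i$ for $i<n$, where
\begin{equation}\label{AB}
  A_i=D_i\,(1+f^{(i)}E),\qquad B_i=D_i\,(1+e^{(i)}F).
\end{equation}
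Here $e^{(i)}$ and $f^{(i)}$ act on the $i$th factor, $E$ and $F$ act on $V$,
and $D_i$ multiplies $v_{k_1}\otimes\cdots\otimes v_{k_{n-1}}\otimes u$ by
$q^{k_i}$ if $u=x_1$ and by $q^{-k_i}$ if $u=x_2$.

\subsection{One matrix, two specializations}
For $\ell\geq0$ write $J_\ell=J_{S^{2\ell},\ldots,S^{2\ell},S^1}$.

\begin{proposition}\label{key}
If $\beta$ is a nontrivial slalom, then $J_\ell(\beta)$ is a scalar for only
finitely many $\ell$.
\end{proposition}

\begin{proof}
Fix a diagram of $\beta$ as in proposition~\ref{word}, with word $w$. Let $q$
and $s$ now be independent variables, and let $M$ be the free
$\mathbb Z[q^{\pm1},s^{\pm1}]$-module with basis $\{v_k\}_{k\in\mathbb Z}$.
Taking $V$ over the same ring, formulas~\eqref{ef} and~\eqref{AB} define
operators $A_i$ and $B_i$ on $M^{\otimes(n-1)}\otimes V$. Their inverses are
$(1-f^{(i)}E)D_i^{-1}$ and $(1-e^{(i)}F)D_i^{-1}$. Let $T$ be the operator
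obtained from $w$ by replacing each letter $a^{\pm1}$ by $A_i^{\pm1}$ and each
letter $b^{\pm1}$ by $B_i^{\pm1}$, where $i$ is the strand being crossed.
Define a linear map
\[ \pi:M^{\otimes(n-1)}\otimes V\to V,\qquad
   \pi(v_{k_1}\otimes\cdots\otimes v_{k_{n-1}}\otimes u)=u, \]
and let $P(q,s)$ be the $2\times2$ matrix of Laurent polynomials given by
\[ P(q,s)\,u=\pi\,T(v_0\otimes\cdots\otimes v_0\otimes u). \]

\emph{First set $q=1$.} Then $D_i=1$, and~\eqref{ef} reads $ev_k=zv_{k+1}$ and
$fv_k=zv_{k-1}$. Since $\pi$ ignores the indices $k_i$, we get
\[ \pi A_i=(1+zE)\pi=a\pi,\qquad \pi B_i=(1+zF)\pi=b\pi. \]
The same follows for the inverses, so $\pi T=w(a,b)\pi$ and $P(1,s)=w(a,b)$.
This is not a scalar. Hence one of $P_{12}$, $P_{21}$ and $P_{11}-P_{22}$ is a
nonzero Laurent polynomial $p(q,s)$.

\emph{Now set $s=q^\ell$ instead.} Then $ev_\ell=fv_{-\ell}=0$, so $T$ preserves
the span of the basis vectors with all $|k_i|\leq\ell$. These form our basis of
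$W_{2\ell}^{\otimes(n-1)}\otimes V$, and on them $T$ agrees with
$J_\ell(\beta)$ up to an overall power of $q$, by~\eqref{AB} and the definition
of $J$. So if $J_\ell(\beta)$ is a scalar, then so is $P(q,q^\ell)$, and
$p(q,q^\ell)=0$. This can happen for only finitely many $\ell$, because $p$, as
a nonzero Laurent polynomial in $s$, has finitely many roots in the field
$\mathbb Q(q)$.
\end{proof}

\begin{remark}
As a check, take the full twist on two strands, whose word is $ab$. The matrix
$ab$ has determinant $1$ and trace $2+z^2=s^2+s^{-2}$, so its eigenvalues are
$s^{\pm2}$. The familiar eigenvalues of the quantum $sl(2)$ full twist $A_1B_1$
on $W_{2\ell}\otimes V$ are $q^{2\ell}=s^2$ and $q^{-2\ell-2}=q^{-2}s^{-2}$, and
they do reduce to these at $q=1$.
\end{remark}

\section{A single moving strand is enough}\label{enough}

\begin{proof}[Proof of theorem~\ref{main}]
Since $J$ is a representation, it suffices to find colors for which the
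nontrivial pure braid $\gamma=\beta^{-1}\beta'$ has $J(\gamma)\neq1$. Let
$\gamma_m$ be the braid formed by the first $m$ strands of $\gamma$, and take
the least $m$ for which $\gamma_m$ is nontrivial. Then $m\geq2$, and
$\gamma_{m-1}$ is trivial.

We claim that $\gamma_m$ is a slalom. Choose a smooth isotopy of braids that
makes its first $m-1$ strands vertical. The velocity of these strands is
horizontal and vanishes at their endpoints. Using bump functions, extend it to
a compactly supported, time dependent, horizontal vector field on
$\mathbb R^2\times[0,1]$ that vanishes on the top and bottom planes. The flow of
this field moves $\gamma_m$ through braids and straightens the first $m-1$
strands. Putting the $m$th strand in general position gives a slalom diagram.

By proposition~\ref{key}, $J_\ell(\gamma_m)\neq1$ for some $\ell$. Color the
first $m-1$ strands of $\gamma$ by $S^{2\ell}$, the $m$th by $S^1$, and the rest
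by $S^0$. All the generators act by zero on $S^0$, so every crossing involving
one of the last $n-m$ strands contributes the identity. With these colors,
$J(\gamma)=J_\ell(\gamma_m)\neq1$.
\end{proof}

\section{Corollaries}

\subsection{Braids that are not pure}\label{nonpure}
When all the strands are colored by $S^{2\ell}$, the $R$-matrix followed by the
flip defines a representation $\rho_\ell$ of the whole braid group $B_n$ on
$(S^{2\ell})^{\otimes n}$. To treat it we quote one classical result, the
faithfulness of the action of $B_n$ on the free group, in the following form.

\begin{fact}\label{Artin}
(Artin~\cite{Ar}, see also~\cite[chapter~1]{Bir}) Embed $B_n$ in $B_{n+1}$ by
adding a vertical strand on the right. Then only the trivial element of $B_n$
commutes with all $(n+1)$-strand slaloms.
\end{fact}

\begin{corollary}
Fix $N\geq2$. If $\beta\in B_n$ is nontrivial, then $\rho_\ell(\beta)$ is a
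scalar for only finitely many $\ell$. In particular, any infinite set of the
$\rho_\ell$ separates braids.
\end{corollary}

\begin{proof}
By fact~\ref{Artin}, there is an $(n+1)$-strand slalom $\gamma$ for which
$\delta=\beta\gamma\beta^{-1}\gamma^{-1}$ is nontrivial. The braid $\delta$ is
pure and becomes trivial when its last strand is deleted, so it is a slalom, as
in section~\ref{enough}. Now $J_\ell(\delta)$ is the commutator of
$\rho_\ell(\beta)\otimes1$ and $J_\ell(\gamma)$, so it is the identity whenever
$\rho_\ell(\beta)$ is a scalar. Apply proposition~\ref{key}.
\end{proof}

\subsection{Vassiliev invariants}
The following theorem of Kohno~\cite{Ko} and Bar-Natan~\cite{BN2} is an input
to the proof in~\cite{BN}. Here it comes out as a consequence.

\begin{corollary}
Any two different pure braids are distinguished by some Vassiliev invariant.
\end{corollary}

\begin{proof}
We use the usual argument (see~\cite{BL}). A double point, which stands for
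the difference of a positive and a negative crossing, contributes to $J$ a
factor $\calR_{ij}-\calR_{ji}^{-1}$, and this is divisible by $\hbar$. So the
coefficient of $\hbar^m$ in $J$ vanishes on braids with more than $m$ double
points; that is, it is a Vassiliev invariant. By theorem~\ref{main}, one of
these coefficients distinguishes the two braids.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J.~E.~Andersen, \emph{Asymptotic faithfulness of the quantum
$SU(n)$ representations of the mapping class groups}, Ann. of Math.
\textbf{163} (2006) 347--368.

\bibitem{Ar} E.~Artin, \emph{Theory of braids}, Ann. of Math. \textbf{48}
(1947) 101--126.

\bibitem{BN2} D.~Bar-Natan, \emph{Vassiliev homotopy string link invariants},
J. Knot Theory Ramifications \textbf{4} (1995) 13--32.

\bibitem{BN} D.~Bar-Natan, \emph{Vassiliev and quantum invariants of braids},
Proc. Sympos. Appl. Math. \textbf{51} (1996) 129--144, arXiv:q-alg/9607001.

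\bibitem{Big} S.~J.~Bigelow, \emph{Braid groups are linear}, J. Amer. Math.
Soc. \textbf{14} (2001) 471--486.

\bibitem{Bir} J.~S.~Birman, \emph{Braids, links, and mapping class groups},
Ann. of Math. Stud. \textbf{82}, Princeton University Press, 1974.

\bibitem{BL} J.~S.~Birman and X.-S.~Lin, \emph{Knot polynomials and Vassiliev's
invariants}, Invent. Math. \textbf{111} (1993) 225--270.

\bibitem{CP} V.~Chari and A.~Pressley, \emph{A guide to quantum groups},
Cambridge University Press, 1994.

\bibitem{DKP} C.~De Concini, V.~G.~Kac and C.~Procesi, \emph{Quantum coadjoint
action}, J. Amer. Math. Soc. \textbf{5} (1992) 151--189.

\bibitem{Dr} V.~G.~Drinfel'd, \emph{Quantum groups}, Proc. Internat. Congress
Math. (Berkeley, 1986), 798--820.

\bibitem{FWW} M.~H.~Freedman, K.~Walker and Z.~Wang, \emph{Quantum $SU(2)$
faithfully detects mapping class groups modulo center}, Geom. Topol.
\textbf{6} (2002) 523--539.

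\bibitem{Ha} T.~Hayashi, \emph{$Q$-analogues of Clifford and Weyl algebras:
spinor and oscillator representations of quantum enveloping algebras}, Comm.
Math. Phys. \textbf{127} (1990) 129--144.

\bibitem{JK} C.~Jackson and T.~Kerler, \emph{The Lawrence--Krammer--Bigelow
representations of the braid groups via $U_q(\mathfrak{sl}_2)$}, Adv. Math.
\textbf{228} (2011) 1689--1717.

\bibitem{KR} R.~Kashaev and N.~Reshetikhin, \emph{Invariants of tangles with
flat connections in their complements}, Proc. Sympos. Pure Math. \textbf{73}
(2005) 151--172, arXiv:1008.1384.

\bibitem{KS} T.~Koberda and R.~Santharoubane, \emph{Quotients of surface groups
and homology of finite covers via quantum representations}, Invent. Math.
\textbf{206} (2016) 269--292.

\bibitem{Ko} T.~Kohno, \emph{Vassiliev invariants and de Rham complex on the
space of knots}, Contemp. Math. \textbf{179} (1994) 123--138.

\bibitem{Kr} D.~Krammer, \emph{Braid groups are linear}, Ann. of Math.
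\textbf{155} (2002) 131--156.

\bibitem{Ma} W.~Magnus, \emph{Beziehungen zwischen Gruppen und Idealen in einem
speziellen Ring}, Math. Ann. \textbf{111} (1935) 259--280.

\bibitem{MN} J.~March\'e and M.~Narimannejad, \emph{Some asymptotics of
topological quantum field theory via skein theory}, Duke Math. J. \textbf{141}
(2008) 573--587.

\bibitem{RT} N.~Yu.~Reshetikhin and V.~G.~Turaev, \emph{Ribbon graphs and their
invariants derived from quantum groups}, Comm. Math. Phys. \textbf{127} (1990)
1--26.

\bibitem{Sa} I.~N.~Sanov, \emph{A property of a representation of a free
group}, Dokl. Akad. Nauk SSSR \textbf{57} (1947) 657--659.

\end{thebibliography}

\end{document}
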